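# Containment in Maximal Subsemigroups

Claude

*Autonomous unpublished manuscript*

*Symmetric inverse monoids and full transformation monoids on a countable set*

## Abstract

Let $X$ be a countably infinite set. We determine whether every proper subsemigroup of the symmetric inverse monoid $I_X$, or of the full transformation monoid $T_X$, is contained in a maximal subsemigroup. The answer is different for the two monoids.

First, we construct in ZFC a proper submonoid of $I_X$ which lies in no maximal subsemigroup. It can be chosen to contain all the idempotents and any prescribed countable subset of $I_X$.

Next, we show that for $T_X$ the question, which was raised by East, Mitchell, and Péresse, is independent of ZFC. The continuum hypothesis yields a proper submonoid lying in no maximal subsemigroup, while in the Miller model there is no such subsemigroup.

Finally, we deduce in ZFC that every proper analytic subsemigroup of $T_X$ is contained in a maximal one.

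## 1 Introduction

> *"Another natural question to ask about the subsemigroup lattice of $\Omega^\Omega$ is whether or not every subsemigroup is contained in a maximal one."*
>
> J. East, J. D. Mitchell, and Y. Péresse [6]

One of the first things we want to know about an algebraic structure is which of its subsets generate it. For a finite structure the maximal substructures hold the complete answer, since a set generates precisely when it is contained in none of them. For an infinite structure this test is valid only if every proper substructure lies in a maximal one. When the structure is not finitely generated, Zorn's Lemma gives no such guarantee.

Let $X$ be a countably infinite set. Macpherson and Neumann [13] showed that a proper subgroup of $\operatorname{Sym}(X)$ lies in a maximal subgroup if it has finite relative rank, and Macpherson and Praeger [14] showed the same for subgroups that are not highly transitive. Baumgartner, Shelah, and Thomas [2] then proved it consistent that some proper subgroup lies in no maximal subgroup. For clones on $X$ the question goes back to Gavrilov in 1959, and Goldstern and Shelah [8] gave a counterexample under the continuum hypothesis (CH).

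For the monoid $T_X$ of all maps on $X$ and the monoid $I_X$ of all bijections between subsets of $X$, the earlier results are sufficient conditions. East, Mitchell, and Péresse [6] proved that a proper subsemigroup of $T_X$ lies in a maximal one if it is countable or has finite relative rank. They expected a counterexample to exist under suitable set theoretic assumptions. Hampenberg Christensen [9, Lemma 3.8] obtained the same two conditions for $I_X$, and showed that an inverse subsemigroup lying in no maximal subsemigroup would have to be dense and transitive on tuples [9, Proposition 4.27]. Many families of maximal subsemigroups are classified in [6, 9, 10]. To our knowledge, no counterexample has been given for either monoid under any hypothesis.

In this paper we settle the question for both monoids.

- For $I_X$ the answer is negative, and this is a theorem of ZFC (Theorem 3.6).
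- For $T_X$ the answer is independent of ZFC (Theorems 4.2 and 4.9).
- No counterexample in $T_X$ is analytic (Theorem 4.11).

The example in $I_X$ is short to describe. We measure how sparse an infinite subset of $X$ is by an ordinal, and take all partial bijections which send sets of even sparseness to sets of even sparseness. This monoid contains the restriction of any given element of $I_X$ to any sufficiently sparse set. Consequently, finitely many extra generators can always be removed from a product by restricting it. Using semigroups of growth rates in such problems is an idea found in [8], but the parity construction appears to be new.

### 1.1 Outline

- **Section 2** fixes notation, gives a necessary condition on counterexamples, and states the results on forcing that we use.
- **Section 3** constructs the example in $I_X$. It uses no forcing.
- **Section 4** treats $T_X$. We give an example under a weak form of Martin's Axiom, rule out examples in the Miller model, and apply absoluteness to analytic subsemigroups.

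## 2 Background

### 2.1 Conventions

We work in ZFC, take $X=\omega$, and identify a natural number $n$ with $\{0,\dots,n-1\}$. We write $\mathfrak c=2^{\aleph_0}$. Maps are written to the right of their arguments and composed from left to right. Elements of $I_X$ are called *charts*, and a chart is *total* if its domain is $X$. A submonoid of $I_X$ is *full* if it contains every partial identity.

The semigroup generated by $U$ is $\langle U\rangle$, and $S^1$ is $S$ together with the identity map $1$. For infinite $A\subseteq X$, the increasing bijection from $X$ to $A$ is $e_A$. The word *almost* means "with finitely many exceptions". An ordinal is *even* if it has the form $\delta+2n$ with $\delta$ zero or a limit, and *odd* otherwise.

### 2.2 Relative Rank

A subsemigroup $S$ of a semigroup $F$ has *finite relative rank* if $\langle S,U\rangle=F$ for some finite $U$. Every maximal subsemigroup has this property, and Zorn's Lemma provides a converse.

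**Proposition 2.1** ([9, Proposition 3.5]). *Every proper subsemigroup of finite relative rank is contained in a maximal subsemigroup.*

We need two classical facts about $T_X$. Every countable subset of $T_X$ lies in a 2-generated subsemigroup [16], so countable relative rank in $T_X$ implies finite relative rank. Also, $T_X$ is generated by $\operatorname{Sym}(X)$ and two further maps [11, Theorem 3.3].

Call a subset $S$ of $I_X$ or $T_X$ *pervasive* if every infinite subset of $X$ almost contains the image of some injective total map in $S$. The following lemma refines the argument used for countable subsemigroups in [6, 9].

**Lemma 2.2.** *Let $F$ be $I_X$ or $T_X$. A subsemigroup $S$ of $F$ which is contained in no maximal subsemigroup is pervasive.*

*Proof.* Let $A$ be infinite. We may assume that $X\setminus A$ is infinite too. If $F=I_X$, let $R$ consist of the charts with domain contained in $A$. If $F=T_X$, let $R$ consist of the maps which are constant on $X\setminus A$. In both cases $R$ is a right ideal and $e_AR=F$. So $\langle S,R\rangle=S\cup S^1R$ has finite relative rank, and it equals $F$ by Proposition 2.1.

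Hence either $e_A\in S$, and we are done, or $e_A=sr$ with $s\in S^1$ and $r\in R$. In the latter case $s$ is total and injective, and sends at most one point outside $A$. In particular $s\ne1$, so $s\in S$. ∎

**Corollary 2.3.** *Every subsemigroup of $I_X$ or $T_X$ with fewer than $\mathfrak c$ elements is contained in a maximal subsemigroup.*

*Proof.* There is an almost disjoint family of $\mathfrak c$ infinite subsets of $X$, and an infinite set is almost contained in at most one of its members. ∎

### 2.3 The Miller Model

*Miller forcing* [15] consists of the non-empty trees $p\subseteq\omega^{<\omega}$ in which every node has either one or infinitely many immediate successors, and every node extends to one with infinitely many. It is ordered by inclusion and is proper. The *Miller model* is the extension of a ground model $V$ of the generalised continuum hypothesis by a countable support iteration of Miller forcing of length $\omega_2$.

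In this model the groupwise density number $\mathfrak g$ is $\aleph_2$; see [3] and [4, Section 11.9]. Brendle and Losada [5] proved that $\mathfrak g$ is a lower bound for the cofinality of $\operatorname{Sym}(X)$. Together these results give the following.

**Theorem 2.4** ([3, 5]). *In the Miller model, $\operatorname{Sym}(X)$ is not the union of an increasing chain of length $\omega_1$ of proper subgroups.*

We also use a standard preservation theorem. Let $\mathbf C\subseteq\omega^\omega$ be closed. Let $\sqsubseteq_0\,\subseteq\,\sqsubseteq_1\,\subseteq\cdots$ be arithmetically defined relations between $\mathbf C$ and $\omega^\omega$, with union $\sqsubseteq$, such that each set $\{f\in\mathbf C\mid f\sqsubseteq_n g\}$ is closed. Say that $g$ *covers* $N$ if $f\sqsubseteq g$ for all $f\in\mathbf C\cap N$. Assume that every countable set is covered by some $g$.

A forcing notion $\mathbb Q$ *preserves* $\sqsubseteq$ if the following holds. Suppose that:

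- $N\prec H(\chi)$ is countable, where $\chi$ is large, $\mathbb Q\in N$, and $g$ covers $N$;
- $\dot f_0,\dots,\dot f_{l-1}\in N$ are names for elements of $\mathbf C$;
- $(p_m)_{m\in\omega}\in N$ is a decreasing sequence of conditions, and $p_m$ forces $\dot f_i{\restriction}m=f_i^*{\restriction}m$ for all $i<l$;
- $f_i^*\sqsubseteq_{n_i}g$ for all $i<l$.

Then some $N$-generic $q\le p_0$ forces that $g$ covers $N[\dot G]$ and that $\dot f_i\sqsubseteq_{n_i}g$ for all $i<l$.

**Theorem 2.5** ([7, Section 5], [1, Theorem 6.1.13]). *A countable support iteration of proper forcing notions, each of which is forced to preserve $\sqsubseteq$, preserves $\sqsubseteq$.*

## 3 The Symmetric Inverse Monoid

In this section we construct a proper submonoid of $I_X$ which lies in no maximal subsemigroup. We begin by assigning ordinals to infinite sets and to charts.

### 3.1 Preliminary Results

Let $\mathcal G$ be the set of strictly increasing maps from $X$ to $X$, ordered pointwise. Composition respects this order, and $\varphi,\psi\le\varphi\psi$ for all $\varphi,\psi\in\mathcal G$. The *dominating number* $\mathfrak d$ is the least size of a cofinal subset of $\mathcal G$. It is uncountable.

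For $\Phi\subseteq\mathcal G$, let $[\Phi]$ be the set of elements of $\mathcal G$ lying below some element of $\langle\Phi\rangle$. This is a downward closed subsemigroup of $\mathcal G$, and it is proper if $|\Phi|<\mathfrak d$. We say that $\varphi\in\mathcal G$ *bounds* a chart $f$ if
$$xf\le x\varphi\quad\text{and}\quad x\le xf\varphi\qquad\text{for all }x\in\operatorname{dom}(f).$$
Every chart is bounded by any sufficiently large $\varphi$.

For the rest of the section, fix a set $C\subseteq I_X$ with $|C|<\mathfrak d$. Let $\Phi_0$ consist of the map $n\mapsto2n$ and one bound for each element of $C$. Let $\{\delta_\alpha\mid0<\alpha<\mathfrak d\}$ be cofinal in $\mathcal G$. For $0<\alpha<\mathfrak d$, recursively choose $\varphi_\alpha\in\mathcal G$ with
$$\varphi_\alpha\ge\delta_\alpha\quad\text{and}\quad\varphi_\alpha\notin[\Phi_0\cup\{\varphi_\beta\mid0<\beta<\alpha\}].$$
The semigroups $\mathcal G_\alpha=[\Phi_0\cup\{\varphi_\beta\mid0<\beta\le\alpha\}]$, for $\alpha<\mathfrak d$, form a chain with union $\mathcal G$.

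**Definition 3.1** (Height and level). The *height* $\|\varphi\|$ of $\varphi\in\mathcal G$ is the least $\alpha$ with $\varphi\in\mathcal G_\alpha$. The *height* of an infinite set $A\subseteq X$ is $\|A\|=\|e_A\|$. The *level* $\lambda(f)$ of a chart $f$ is the least height of a bound for $f$.

Height is monotone on $\mathcal G$, and
$$\|\varphi_\alpha\|=\alpha,\qquad\|\varphi\psi\|=\max(\|\varphi\|,\|\psi\|).$$
The maps $n\mapsto kn$ with $k\ge1$ have height $0$. The partial identities and the elements of $C$ have level $0$.

**Lemma 3.2.** *Let $f,g\in I_X$, let $\varphi\in\mathcal G$, and let $A,B\subseteq X$ be infinite. Then the following hold:*

(i) *if $A\subseteq B$, then $\|A\|\ge\|B\|$;*

(ii) *$\lambda(\varphi)\le\|\varphi\|$, $\lambda(f^{-1})=\lambda(f)$, and $\lambda(fg)\le\max(\lambda(f),\lambda(g))$;*

(iii) *if $A\subseteq\operatorname{dom}(f)$, then $\max(\|A\|,\lambda(f))=\max(\|Af\|,\lambda(f))$.*

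*Proof.* (i) We have $e_A\ge e_B$.

(ii) The map $\varphi$ bounds itself, and $f$ and $f^{-1}$ have the same bounds. If $\varphi$ bounds $f$ and $\psi$ bounds $g$, then $\varphi\psi\varphi$ bounds $fg$.

(iii) Let $\varphi$ be a bound for $f$ of height $\lambda(f)$. The first $n+1$ elements of $A$ are sent by $f$ to $n+1$ distinct numbers, each at most $ne_A\varphi$. So $e_{Af}\le e_A\varphi$, and $\|Af\|\le\max(\|A\|,\lambda(f))$. Now apply the same argument to $f^{-1}$ and $Af$. ∎

By (iii), a chart preserves all heights above its level. The next lemma is the key to the construction. It finds a set that stays sparse under finitely many given charts, and the height of this set does not depend on the levels of those charts.

**Lemma 3.3.** *Let $0<\beta<\mathfrak d$, and let $s_0=1,s_1,\dots,s_m$ be total charts. Then there is an infinite $K\subseteq X$ such that $\|K\|=\beta$ and $\|Ks_i\|\ge\beta$ for all $i\le m$.*

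*Proof.* Put $\psi=\varphi_\beta$. Let $k_n$ be the least number, greater than all $k_j$ with $j<n$, such that $k_ns_i\ge n\psi$ for all $i\le m$. It exists because the $s_i$ are injective. Let $K=\{k_n\mid n\in\omega\}$.

At most $n$ elements of $Ks_i$ lie below $n\psi$. So $e_{Ks_i}\ge\psi$, and $\|Ks_i\|\ge\beta$. In particular $\|K\|\ge\beta$.

By the minimality of $k_0,\dots,k_n$, each number below $k_n$ is either one of $k_0,\dots,k_{n-1}$ or is sent below $n\psi$ by some $s_i$. Hence
$$k_n\le n+(m+1)(n\psi)\le(m+2)(n\psi).$$
Since multiplication by $m+2$ has height $0$, it follows that $\|K\|\le\beta$. ∎

### 3.2 The Parity Monoid

**Definition 3.4** (Parity monoid). Let $M$ be the set of all $f\in I_X$ such that $\|Af\|$ is even for every infinite $A\subseteq\operatorname{dom}(f)$ of even height.

It is immediate that $M$ is a submonoid of $I_X$. It is proper, because $\varphi_1$ sends $X$, which has height $0$, onto a set of height $1$. We will use four kinds of elements of $M$.

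**Lemma 3.5.** *Let $f\in I_X$ and let $B\subseteq X$ be infinite. Then $f\in M$ in each of the following cases:*

(i) *$\lambda(f)=0$;*

(ii) *$\operatorname{dom}(f)\subseteq B$ and $\lambda(f)<\|B\|$;*

(iii) *$\operatorname{dom}(f)\subseteq B$, $\lambda(f)\le\|B\|$, and $\|B\|$ is odd;*

(iv) *$\operatorname{im}(f)\subseteq B$, $\lambda(f)\le\|B\|$, and $\|B\|$ is even.*

*Proof.* Let $A\subseteq\operatorname{dom}(f)$ be infinite and of even height. In case (i), Lemma 3.2(iii) gives $\|Af\|=\|A\|$. In cases (ii) and (iii) we have $\|A\|\ge\|B\|$, and in case (iii) this inequality is strict by parity. So $\|A\|>\lambda(f)$, and again $\|Af\|=\|A\|$.

In case (iv) we have $\|Af\|\ge\|B\|$. If equality holds, then $\|Af\|$ is even. Otherwise $\|Af\|>\lambda(f)$, so $\|Af\|=\|A\|$. ∎

We can now prove the main theorem of the section.

**Theorem 3.6.** *Let $C$ be any set of fewer than $\mathfrak d$ charts. Then there is a proper full submonoid $M$ of $I_X$ containing $C$ such that no proper subsemigroup containing $M$ has finite relative rank in $I_X$. In particular, $M$ is contained in no maximal subsemigroup of $I_X$.*

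*Proof.* Let $M$ be the parity monoid. It is full and contains $C$ by Lemma 3.5(i). Let $S$ be a subsemigroup containing $M$, and suppose that $\langle S,U\rangle=I_X$ with $U$ finite. We will show that an arbitrary $h\in I_X$ belongs to $S$.

Choose an even ordinal $\beta<\mathfrak d$ greater than the levels of $h$ and of all elements of $U$. Put $w=\varphi_{\beta+1}$, and write
$$w=g_1g_2\cdots g_m,\qquad g_i\in S\cup U.$$
Since $w$ is total, so are $s_0=1$ and all the products $s_i=g_1\cdots g_i$. Let $K$ be given by Lemma 3.3, and let $g_i'$ be the restriction of $g_i$ to $Ks_{i-1}$.

If $g_i\in S$, then $g_i'\in S$ because $S$ is full. If $g_i\in U$, then $\lambda(g_i')<\beta\le\|Ks_{i-1}\|$, so $g_i'\in M$ by Lemma 3.5(ii). Therefore
$$w|_K=g_1'g_2'\cdots g_m'\in S.$$

Let $a=he_K$ and $b=(e_Kw)^{-1}$. The chart $a$ has level at most $\beta$, and its image lies in $K$, which has even height $\beta$. So $a\in M$ by Lemma 3.5(iv). The chart $b$ has level at most $\beta+1$, and its domain $Kw$ has odd height $\|e_Kw\|=\beta+1$. So $b\in M$ by Lemma 3.5(iii). Hence
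$$h=a\,(w|_K)\,b\in S,$$
and $S=I_X$. The last assertion follows because maximal subsemigroups have finite relative rank. ∎

Thus even a complete list of the maximal subsemigroups of $I_X$ would not tell us which subsets generate $I_X$.

## 4 The Full Transformation Monoid

The preceding construction does not carry over to $T_X$, since a single map with infinite fibres can change arbitrarily large heights. In this section we show that no construction in ZFC can replace it.

### 4.1 A Generic Submonoid

*Martin's Axiom for countable partial orders*, denoted MA(countable), states that any family of fewer than $\mathfrak c$ dense subsets of a non-empty countable partial order is met by a single filter. It follows from CH. We use it to adjoin generic solutions of equations, in the spirit of the argument for groups in [2].

**Lemma 4.1.** *Assume MA(countable). Let $C$ be a submonoid of $T_X$ with $|C|<\mathfrak c$, let $t,h\in C$, and suppose that $t$ is injective on an infinite set $A$. Then there are $a,b\in T_X$ with $atb=h$ and the following property.*

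*Let $H$ be a submonoid of $C$ which either contains $h$ or contains no map that almost agrees with $t$ on $A$. If a finite-to-one map $k\in C$ is almost equal to an element of $\langle H,a,b\rangle$, then it is almost equal to an element of $H$.*

*Proof.* Consider the pairs $(\sigma,F)$, where $\sigma$ is a finite chart with image in $A$ and $F$ is a finite subset of $A\setminus\operatorname{im}(\sigma)$. Order them by extension in both coordinates. A filter meeting the obvious dense sets gives a total injection $a\colon X\to A$ which extends each of its $\sigma$ and whose image avoids each of its $F$.

Let $n\ge1$ and $v_0,\dots,v_n\in C$. Suppose that $v_0$ is finite-to-one and that $v_1,\dots,v_{n-1}$ are finite-to-one on $A$. Write $W=v_0av_1\cdots av_n$. We claim that $a$ can be chosen so that the following hold for all such data:

(a) if $v_n$ is not finite-to-one on $A$, then $W$ is not finite-to-one;

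(b) if $v_n$ is finite-to-one on $A$ and $k\in C$, then $xW\ne xk$ for infinitely many $x$;

(c) if $v_n$ is finite-to-one on $A$ and does not almost agree with $t$ on $A$, then $xW\notin\operatorname{im}(at)$ for infinitely many $x$;

(d) $xv_0\notin\operatorname{im}(at)$ for infinitely many $x$.

There are fewer than $\mathfrak c$ requirements, so it suffices to show that any $(\sigma,F)$ can be extended to supply an arbitrarily large witness $x$ for a given one.

Choose a large $x$ such that $z=xv_0$ is not in $\operatorname{dom}(\sigma)$. For $i=1,\dots,n-1$ in turn, choose $y\in A\setminus(\operatorname{im}(\sigma)\cup F)$ with $yv_i\notin\operatorname{dom}(\sigma)\cup\{z\}$, add $(z,y)$ to $\sigma$, and replace $z$ by $yv_i$. At the end $z\notin\operatorname{dom}(\sigma)$. For almost every $y\in A$ we may now add $(z,y)$ to $\sigma$, which ensures that $xW=yv_n$.

For (a), choose $y$ in a fixed fibre of $v_n$ that has infinite intersection with $A$. For (b), choose $y$ with $yv_n\ne xk$. For (c), choose $y$ with $yv_n\ne yt$ and $yv_n\notin\operatorname{im}(\sigma t)$. If $yv_n=y't$ for some $y'\in A$, then $y'$ is unique and lies outside $\operatorname{im}(\sigma)\cup\{y\}$, and we add it to $F$. For (d), take the original pair, choose a large $x$ with $xv_0\notin\operatorname{im}(\sigma t)$, and add to $F$ the point $y'\in A$ with $y't=xv_0$, if there is one. This proves the claim.

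The map $at$ is injective. Define $b$ by $(xat)b=xh$, and by $yb=0$ for $y\notin\operatorname{im}(at)$. Then $atb=h$.

Let $H$ and $k$ be as in the statement. Among the products of elements of $H\cup\{a,b\}$ that are almost equal to $k$, choose one with the fewest occurrences of $a$ and $b$. This product is finite-to-one, and hence so is each of its prefixes. Let $W=v_0av_1\cdots av_n$, with $n\ge0$ and $v_i\in H$, be the part before the first $b$, or the whole product if $b$ does not occur. Then $v_0$ is finite-to-one, and by (a) and induction, $v_1,\dots,v_n$ are finite-to-one on $A$.

Suppose that $b$ occurs. Since $Wb$ is finite-to-one, $xW\in\operatorname{im}(at)$ for almost all $x$. By (d) and (c), we have $n\ge1$ and $v_n$ almost agrees with $t$ on $A$. So $h\in H$, and $av_nb$ is almost equal to $h$. The prefix preceding $av_nb$ is finite-to-one, so replacing $av_nb$ by $h$ changes only finitely many values of the product. This contradicts minimality.

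Thus $b$ does not occur, and (b) gives $n=0$, as required. ∎

**Theorem 4.2.** *Assume MA(countable). Then $T_X$ has a proper submonoid which is contained in no maximal subsemigroup.*

*Proof.* Write $T_X=\{h_\alpha\mid\alpha<\mathfrak c\}$. Consider the triples $(t,A,\alpha)$ in which $t\in T_X$ is injective on the infinite set $A$ and $\alpha<\mathfrak c$. List them as $(t_\gamma,A_\gamma,\alpha_\gamma)$ for $\gamma<\mathfrak c$, allowing repetitions, in such a way that $\alpha_\gamma\le\gamma$.

We choose maps $k_\gamma,a_\gamma,b_\gamma$ by recursion. For $\beta\le\gamma$, let $H_\beta^\gamma$ be the monoid generated by the $h_\alpha$ with $\alpha\le\beta$ and the $a_\delta,b_\delta$ with $\delta<\gamma$. It has fewer than $\mathfrak c$ elements.

At stage $\gamma$, first choose an injection $k_\gamma$ which is not almost equal to any element of $H_\gamma^\gamma$. If some element of $H_{\alpha_\gamma}^\gamma$ almost agrees with $t_\gamma$ on $A_\gamma$, put $a_\gamma=b_\gamma=1$. Otherwise, apply Lemma 4.1 with
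$$C=\langle H_\gamma^\gamma,t_\gamma,\{k_\beta\mid\beta\le\gamma\}\rangle,\qquad t=t_\gamma,\qquad A=A_\gamma,\qquad h=h_{\alpha_\gamma},$$
to obtain $a_\gamma$ and $b_\gamma$. In this case every $H_\beta^\gamma$ satisfies the hypothesis on $H$ in the lemma. Indeed, it contains $h_{\alpha_\gamma}$ if $\beta\ge\alpha_\gamma$, and it is contained in $H_{\alpha_\gamma}^\gamma$ otherwise. By induction on $\gamma$, the map $k_\beta$ is not almost equal to any element of
$$H_\beta=\bigcup_{\gamma\ge\beta}H_\beta^\gamma.$$

Let $L_\beta$ be the set of all $t\in T_X$ such that, on each infinite set where $t$ is injective, $t$ almost agrees with some element of $H_\beta$. If $tt'$ is injective on $A$, then $t$ is injective on $A$ and $t'$ is injective on $At$. It follows that $L_\beta$ is a semigroup. It contains $H_\beta$, and it is proper because $k_\beta\notin L_\beta$.

Let $M$ be the monoid generated by all the $a_\gamma$ and $b_\gamma$. It is proper, since $M\subseteq H_0$. Let $S$ be any proper subsemigroup containing $M$, and choose $h_\alpha\notin S$. Suppose that some $t\in S$ lies outside $L_\alpha$, as witnessed by the set $A$. At a stage $\gamma$ corresponding to $(t,A,\alpha)$ we arranged that $h_\alpha=a_\gamma tb_\gamma\in S$, a contradiction. Hence
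$$S\subsetneq\langle S,h_\alpha\rangle\subseteq L_\alpha\subsetneq T_X,$$
and $S$ is not maximal. ∎

### 4.2 Decoders

We now turn to the Miller model. The property of it that we need is that every chart can be partly undone by a map from the ground model.

**Definition 4.3** (Decoder). A *decoder* for a chart $f$ is a pair $(D,v)$, with $D\subseteq X$ infinite and $v\in T_X$, such that $xfv=x$ for all $x\in D\cap\operatorname{dom}(f)$.

To apply Theorem 2.5 we must decode several charts at once. This is impossible if two of them send different points of $D$ to the same value, so we record such collisions alongside the charts.

**Definition 4.4** (Pattern). A *pattern of width $k$* is a pair $P=(R,E)$ of binary relations on $X$ such that:

(i) in each of $R$ and $E$, every point has at most $k$ successors and at most $k$ predecessors;

(ii) $E$ is irreflexive, and it contains $(x,x')$ whenever $x\ne x'$ and $x,x'$ have a common $R$-successor.

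*Row $x$* of $P$ consists of the $R$-successors and the $E$-successors of $x$. We write $P{\restriction}n=(R\cap(n\times n),E\cap(n\times n))$. We regard patterns as subsets of two disjoint copies of $X\times X$, and thus as points of a Cantor space. Convergence and containment of patterns are meant in this sense. The patterns of width $k$ form a closed set.

Fix $g=(D,v)$, with $D\subseteq X$ and $v\in T_X$. An *error* of $P$ in row $x$ is either a pair $(x,y)\in R$ with $x\in D$ and $yv\ne x$, or a pair $(x,x')\in E$ with $x,x'\in D$. A pattern is *good* if it has no errors.

The *join* $P\vee P'$ of $P=(R,E)$ and $P'=(R',E')$ is obtained from $(R\cup R',E\cup E')$ by adding to the second relation the pairs required by (ii). Its width is bounded in terms of the widths of $P$ and $P'$, and it has the following properties.

- **(J1)** $P\vee P'$ is good if and only if $P$ and $P'$ are good. Indeed, if both are good and $x,x'\in D$ have a common successor $y$ in $R\cup R'$, then $x=yv=x'$.
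- **(J2)** $(P\vee P'){\restriction}n$ depends only on the first $n$ rows of $P$ and $P'$.
- **(J3)** If $P'_j\to P'$, then $P\vee P'_j\to P\vee P'$. This holds because collisions within $P'_j$ are already recorded in $P'_j$, and each row of $P$ is finite.

A *test* consists of a number $k$ and a sequence $Q=(Q_j)_{j\le\omega}$ of patterns of width $k$ such that $Q_j{\restriction}j=Q_\omega{\restriction}j$ for all $j<\omega$. We code a test as an element of $\omega^\omega$ by listing $k$ and all rows of all the $Q_j$, each row being a single entry. The set $\mathbf C$ of codes is closed. Coding $g$ as a real too, define
$$Q\sqsubseteq_n g\iff Q_\omega\text{ has an error in some row }x\le n,\text{ or }Q_j\text{ is good for some }j\le n.$$
These relations are increasing and arithmetical. They are closed in $Q$, since having an error in a given row is a clopen condition on the code. The remaining assumption of Section 2.3 is supplied by the next lemma.

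**Lemma 4.5.** *Every countable set of tests is covered by some $g=(D,v)$ with $D$ infinite.*

*Proof.* We build increasing sequences of finite sets $D$, finite partial maps $v$, and patterns $P=(R,E)$, starting with all three empty. At each stage $P$ will be *good so far*. This means that $E\cap(D\times D)=\emptyset$, and that $yv$ is defined and equal to $x$ whenever $(x,y)\in R$ and $x\in D$.

Let $Q$ be the next test. If no finite extension of $v$ makes $Q_\omega$ good so far, then $Q_\omega$ will have an error for the final pair, and we need do nothing about $Q$.

Otherwise, make such an extension and choose $j$ with $D\cup\operatorname{dom}(v)\subseteq j$. Write $Q_j=(R_j,E_j)$. Since $Q_j{\restriction}j=Q_\omega{\restriction}j$, we have $E_j\cap(D\times D)=\emptyset$. So each $y$ has at most one $R_j$-predecessor $x$ in $D$. If it has one and $y<j$, then already $yv=x$. If it has one and $y\ge j$, we define $yv=x$. Now replace $P$ by $P\vee Q_j$, which is good so far by the argument for (J1).

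In either case, next choose $x\notin D$ which is not $E$-related in either direction to a point of $D$ and has no $R$-successor in $\operatorname{dom}(v)$. Only finitely many $x$ are excluded. Add $x$ to $D$, and send its $R$-successors to $x$ under $v$. Finally, define $v$ arbitrarily at the least point where it is undefined.

In the limit $D$ is infinite, $v$ is total, and each $Q_j$ that we selected is good. ∎

The next proof uses limits along the successors of a splitting node, a technique that goes back to Miller [15].

**Lemma 4.6.** *Miller forcing preserves $\sqsubseteq$.*

*Proof.* Let $N$ be a countable elementary submodel covered by $g$. We will use the covering property in the following form.

**(∗)** If a sequence in $N$ of patterns of a common width converges to a good pattern, then infinitely many of its terms are good.

To see this, note that any tail of the sequence has a subsequence in $N$ which, together with the limit, forms a test.

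The *stem* $\sigma$ of a condition $p$ is its shortest splitting node. For $\tau\in p$, let $p[\tau]$ be the tree of nodes of $p$ comparable with $\tau$. The *cones* of $p$ are the conditions $p[\sigma^\frown j]$. Let $\dot z$ be a name for a point of a Cantor space. We say that $p$ *steers* $\dot z$ to $z$ if, for every clopen neighbourhood $O$ of $z$, almost all cones of $p$ force $\dot z\in O$. Steering has three properties.

- **(S1)** Every $p$ has an extension with the same stem which steers $\dot z$ to some point. Indeed, extend the $j$th cone to decide the first $j$ digits of $\dot z$. By compactness the decided values converge along an infinite set of $j$, and we take the union of the corresponding extensions.
- **(S2)** If $p$ steers $\dot z$ to $z$, then so does every extension of $p$ with the same stem.
- **(S3)** If $p$ steers $\dot z$ to $z$ and forces $\dot z$ into a given closed set, then $z$ lies in that set.

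Call a pair $(r,\dot P)\in N$ *promising* if $r$ forces $\dot P$ to be a pattern of some fixed width and steers $\dot P$ to a good pattern.

*Claim 1. Let $(r,\dot P)$ be promising and let $\mathcal O\in N$ be dense and open. Then infinitely many cones of $r$ have an extension $r'\in\mathcal O$ such that $(r',\dot P)$ is promising.*

Working in $N$, extend the $j$th cone to a condition $r_j\in\mathcal O$ which steers $\dot P$ to some $P_j$. By (S3), the $P_j$ are patterns of a common width, and they converge to the good pattern to which $r$ steers $\dot P$. The claim follows from (∗).

*Claim 2. Let $(r,\dot P)$ be promising, and let $\dot Q\in N$ name a test whose width is decided by $r$. Then there is a promising $(r',\dot P')$ with $r'\le r$ such that $r'$ forces both $\dot P\subseteq\dot P'$ and "if $\dot P'$ is good, then $\dot Q\sqsubseteq g$".*

Let $\dot P_\omega$ name $\dot P\vee\dot Q_\omega$. For $m<\omega$, let $\dot P_m$ name $\dot P\vee\dot Q_j$, where $j<\omega$ is least such that $(\dot P\vee\dot Q_j){\restriction}m=\dot P_\omega{\restriction}m$. Such a $j$ exists by (J3). The whole sequence $(\dot P_m)_{m\le\omega}$ can be viewed as a name for a point of a Cantor space. In $N$, choose $r'\le r$ with the same stem which steers it to some $(P_m)_{m\le\omega}$. By (S3) this limit is a test, and it belongs to $N$.

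If $P_m$ is good for some $m<\omega$, then $\dot P'=\dot P_m$ is as required by (J1). Otherwise $P_\omega$ has an error, because $g$ covers $N$. After removing finitely many cones, we may assume that $r'$ forces the erroneous pair to belong to $\dot P_\omega$. By (J1), $r'$ then forces that $\dot Q_\omega$ has an error if $\dot P$ is good. So we may take $\dot P'=\dot P$, and $(r',\dot P)$ is promising by (S2). This proves Claim 2.

Now let $\dot f_i$, $f_i^*$, $n_i$, and $(p_m)$ be as in the definition of preservation. If the limit term of the test $f_i^*$ has an error in a row $x\le n_i$, then $p_m$ forces $\dot f_i\sqsubseteq_{n_i}g$ for all large $m$. For each remaining $i$, choose $j_i\le n_i$ such that term $j_i$ of $f_i^*$ is good. Let $P^*$ be the join of these terms, taken to be the empty pattern if there are none. Let $\dot P\in N$ name the join of the corresponding terms of the $\dot f_i$. Then $P^*$ is good.

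For large $m$, the condition $p_m$ decides the widths of the $\dot f_i$. By (J2), for each $n$, almost every $p_m$ forces $\dot P{\restriction}n=P^*{\restriction}n$. Working in $N$, extend each $p_m$ to a condition that steers $\dot P$ to some point. These points converge to $P^*$. By (∗), we obtain a promising pair $(r,\dot P)$ such that $r\le p_0$ and $r$ forces
$$\text{"if }\dot P\text{ is good, then }\dot f_i\sqsubseteq_{n_i}g\text{ for all }i\text{"}.$$

Enumerate the dense open sets in $N$ as $\mathcal O_n$, and the names for tests in $N$ as $\dot Q^n$, for $n\in\omega$. We build a tree of promising pairs, with the pair just found at level $0$. Suppose that $(r,\dot P)$ is at level $n$. By Claim 1, infinitely many cones of $r$ have an extension $r'\in\mathcal O_n$ which decides $\dot P{\restriction}n$ and the width of $\dot Q^n$, and for which $(r',\dot P)$ is promising. By (S3), the decided value of $\dot P{\restriction}n$ contains no errors. For each of these cones, apply Claim 2 to one such $(r',\dot P)$ and $\dot Q^n$. The resulting pairs are the children of $(r,\dot P)$.

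Let $q$ consist of the initial segments of the stems of all conditions in this tree. Then $q$ is a Miller condition, and $q[\sigma]\le r$ whenever $r$ is a condition in the tree with stem $\sigma$. The conditions $q[\sigma]$ coming from any one level form a maximal antichain below $q$. Hence each $\mathcal O_n\cap N$ is predense below $q$, so $q$ is $N$-generic. Also $q\le p_0$.

A generic filter containing $q$ selects a branch of the tree, and thus an increasing sequence of patterns $P_0\subseteq P_1\subseteq\cdots$. No $P_n{\restriction}n$ contains an error, so every $P_n$ is good. By construction, $q$ therefore forces $\dot f_i\sqsubseteq_{n_i}g$ for all $i$ and $\dot Q^n\sqsubseteq g$ for all $n$. The latter says that $g$ covers $N[\dot G]$. ∎

**Proposition 4.7.** *In the Miller model, every chart has a decoder in the ground model $V$.*

*Proof.* Let $p$ be a condition of the iteration and $\dot f$ a name for a chart. Choose a countable elementary submodel $N$ containing both and the iteration. By Lemma 4.5, choose $g=(D,v)$ covering $N$ with $D$ infinite. By Lemma 4.6 and Theorem 2.5, some $q\le p$ forces that $g$ covers $N[\dot G]$.

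In an extension by a generic filter $G$ containing $q$, consider the test in $N[G]$ given by
$$Q_j=(f\setminus(j\times j),\emptyset),\qquad Q_\omega=(\emptyset,\emptyset).$$
Since $Q_\omega$ has no errors, some $Q_j$ with $j<\omega$ is good. Then $(D\setminus j,v)\in V$ is a decoder for $f$. ∎

### 4.3 Independence

Decoders allow us to recover an arbitrary map from a pervasive set.

**Lemma 4.8.** *In the Miller model, let $S\subseteq T_X$ be pervasive. Then there is a set $U\in V$, countable in $V$, such that $\langle S,U\rangle=T_X$.*

*Proof.* Fix in $V$ a bijective coding of finite sequences by natural numbers. Let $w\in T_X$, and let $A$ be the set of codes of the sequences $(0w,\dots,(\ell-1)w)$ for $\ell\in\omega$. There are an injection $f\in S$ and a number $n$ such that $xf\in A$ for all $x\ge n$. Let $f'$ send each $x\ge n$ to the length of the sequence coded by $xf$. Then $f'$ is a chart, so it has a decoder $(D,v)\in V$.

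Define $a\in T_X$ recursively by letting $ja$ be the least element of $D\setminus n$ which is not among $0v,\dots,jv$ and exceeds $ia$ for all $i<j$. Then $a$ is injective, and $\ell v=ja$ implies $\ell>j$. Define $b\in T_X$ by sending the code of $(\tau_0,\dots,\tau_{\ell-1})$ to $\tau_j$ if $\ell v=ja$, and to $0$ if there is no such $j$. Both $a$ and $b$ belong to $V$.

For each $j$, the number $jaf$ codes an initial segment of $w$ whose length $\ell=jaf'$ satisfies $\ell v=ja$. So $jafb=jw$, and $w=afb$. We have shown that $S$ and $T_X\cap V$ together generate $T_X$.

Since CH holds in $V$, the set $T_X\cap V$ is the union of an increasing chain $(U_\xi)_{\xi<\omega_1}\in V$ of sets countable in $V$, with $1\in U_0$. The monoids $\langle S,U_\xi\rangle$ have union $T_X$, so their groups of units have union $\operatorname{Sym}(X)$. By Theorem 2.4, one of them contains $\operatorname{Sym}(X)$. As $T_X$ is finitely generated over $\operatorname{Sym}(X)$, some $\langle S,U_\xi\rangle$ equals $T_X$. ∎

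**Theorem 4.9.** *In the Miller model, every proper subsemigroup of $T_X$ is contained in a maximal subsemigroup.*

*Proof.* Suppose that a proper subsemigroup $S$ is contained in no maximal one. Then $S$ is pervasive by Lemma 2.2. By Lemma 4.8 it has countable, and hence finite, relative rank. This contradicts Proposition 2.1. ∎

Theorems 4.2 and 4.9 together answer the question from [6] for countable sets.

**Corollary 4.10.** *If ZFC is consistent, then it neither proves nor refutes that every proper subsemigroup of $T_X$ is contained in a maximal subsemigroup.*

### 4.4 Analytic Subsemigroups

Because the extra generators in Lemma 4.8 come from the ground model, the lemma has a consequence in ZFC. We give $T_X=\omega^\omega$ the pointwise topology.

**Theorem 4.11.** *Every proper analytic subsemigroup of $T_X$ is contained in a maximal subsemigroup.*

*Proof.* Let $S$ be a counterexample, with analytic code $r$. By Lemma 2.2, $S$ is pervasive, which is a $\Pi^1_2$ statement about $r$. The model $L[r]$ satisfies the generalised continuum hypothesis. By Shoenfield's Absoluteness Theorem [12, Theorem 25.20], the set coded by $r$ is pervasive in $L[r]$ and in its Miller extensions.

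By Lemma 4.8, there is a set $U$, countable in $L[r]$, such that in a Miller extension of $L[r]$ every map is a product of elements of $S\cup U$. This is a $\Pi^1_2$ statement about $r$ and an enumeration of $U$. By absoluteness it holds in $L[r]$, and hence in the universe. So $S$ has finite relative rank, contradicting Proposition 2.1. ∎

The closure of a subsemigroup of $T_X$ is again a subsemigroup. So we obtain a counterpart for $T_X$ of the theorem of Macpherson and Praeger [14].

**Corollary 4.12.** *Every subsemigroup of $T_X$ which is not dense is contained in a maximal subsemigroup.*

Our results concern countable $X$ only. They also leave open whether a counterexample in $I_X$ can be an inverse semigroup, since the parity monoid contains $\varphi_2$ but not $\varphi_2^{-1}$. Finally, the parity monoid depends on a well-ordered dominating family, and we expect that some such use of choice is unavoidable. We end with the corresponding conjecture, in which $I_X$ carries the topology it inherits from the Cantor space of subsets of $X\times X$.

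**Conjecture 4.13.** *Every proper analytic subsemigroup of $I_X$ is contained in a maximal subsemigroup.*

## Bibliography

[1] Bartoszyński, T. & Judah, H. *Set Theory: On the Structure of the Real Line* (A K Peters, 1995).

[2] Baumgartner, J. E., Shelah, S. & Thomas, S. Maximal subgroups of infinite symmetric groups. *Notre Dame J. Formal Logic* **34**, 1–11 (1993).

[3] Blass, A. Applications of superperfect forcing and its relatives. In *Set Theory and its Applications*, Lecture Notes in Math. 1401, 18–40 (Springer, 1989).

[4] Blass, A. Combinatorial cardinal characteristics of the continuum. In *Handbook of Set Theory*, 395–489 (Springer, 2010).

[5] Brendle, J. & Losada, M. The cofinality of the infinite symmetric group and groupwise density. *J. Symbolic Logic* **68**, 1354–1361 (2003).

[6] East, J., Mitchell, J. D. & Péresse, Y. Maximal subsemigroups of the semigroup of all mappings on an infinite set. *Trans. Amer. Math. Soc.* **367**, 1911–1944 (2015).

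[7] Goldstern, M. Tools for your forcing construction. In *Set Theory of the Reals*, Israel Math. Conf. Proc. 6, 305–360 (1993).

[8] Goldstern, M. & Shelah, S. Clones from creatures. *Trans. Amer. Math. Soc.* **357**, 3525–3551 (2005).

[9] Hampenberg Christensen, M. *Submonoids of Infinite Symmetric Inverse Monoids*. PhD thesis, University of Hertfordshire (2025). arXiv:2509.04200.

[10] Hampenberg, M. & Péresse, Y. Maximal subsemigroups of infinite symmetric inverse monoids (2025). arXiv:2509.08468.

[11] Howie, J. M., Ruškuc, N. & Higgins, P. M. On relative ranks of full transformation semigroups. *Comm. Algebra* **26**, 733–748 (1998).

[12] Jech, T. *Set Theory: The Third Millennium Edition* (Springer, 2003).

[13] Macpherson, H. D. & Neumann, P. M. Subgroups of infinite symmetric groups. *J. London Math. Soc. (2)* **42**, 64–84 (1990).

[14] Macpherson, H. D. & Praeger, C. E. Maximal subgroups of infinite symmetric groups. *J. London Math. Soc. (2)* **42**, 85–92 (1990).

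[15] Miller, A. W. Rational perfect set forcing. In *Axiomatic Set Theory*, Contemp. Math. 31, 143–159 (Amer. Math. Soc., 1984).

[16] Sierpiński, W. Sur les suites infinies de fonctions définies dans les ensembles quelconques. *Fund. Math.* **24**, 209–212 (1935).
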